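\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newcommand{\ve}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\divv}{\operatorname{div}}
\newcommand{\loc}{\mathrm{loc}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\begin{document}

\title[The two-phase problem via the Rellich identity]{Rectifiability in the
two-phase problem for harmonic measure via the Rellich identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{31B05, 28A75, 35R35}

\begin{abstract}
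We give a short proof of a theorem of Azzam, Mourgoglou and Tolsa: where the
harmonic measures of two complementary $\Delta$-regular domains are mutually
absolutely continuous, they are carried by a rectifiable set of tangent points
and are equivalent to surface measure. Singular integrals and the theory of
tangent measures are replaced by the Rellich identity, applied to a Lipschitz
modification of the Green function. The same argument gives rectifiability for
arbitrary disjoint domains.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An interface can hardly be rough if the harmonic measures on its two sides
charge the same sets. Bishop conjectured that mutual absolute continuity of
these measures forces rectifiability \cite[Conjecture 8]{Bi2}. This was proved
by Azzam, Mourgoglou and Tolsa \cite{AMT} for $\Delta$-regular domains, and by
the same authors with Volberg \cite{AMTV} in general, by means of deep results
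on the Riesz transform. Here we give a short proof without singular integrals.

We first fix some notation. Throughout, $n\geq2$ and $\Omega^+,\Omega^-$ are
disjoint domains (nonempty connected open sets) in $\R^{n+1}$. We choose poles
$p^\pm\in\Omega^\pm$ and write $\omega^\pm$ and $u^\pm$ for the corresponding
harmonic measures and Green functions, the latter extended by zero. The notion
of $\Delta$-regularity is recalled in Definition \ref{d:delta}. It is
equivalent to the capacity density condition \cite{Anc}.

We call $\xi\in\partial\Omega^+\cap\partial\Omega^-$ a \emph{tangent point},
and write $\xi\in T$, if there is a unit vector $\nu$ with the following
property: for each $\ve\in(0,1)$ there is $r>0$ such that
\begin{equation}\label{e:cones}
\{x\in B(\xi,r):\ \pm\,\nu\cdot(x-\xi)>\ve|x-\xi|\}\subset\Omega^\pm .
\end{equation}
The theorem of \cite{AMT} reads as follows.

\begin{theorem}\label{t:main}
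Suppose that $\Omega^+$ and $\Omega^-=\R^{n+1}\setminus\overline{\Omega^+}$
are $\Delta$-regular domains with the same boundary $\Sigma$, and let
$E\subset\Sigma$ be a Borel set.
\begin{enumerate}
\item[(a)] $\omega^+\perp\omega^-$ on $E$ if and only if $\HH^n(E\cap T)=0$.
\item[(b)] If $\omega^+\ll\omega^-\ll\omega^+$ on $E$, there is an
$n$-rectifiable Borel set $F\subset E\cap T$ with
$\omega^\pm(E\setminus F)=0$ on which $\omega^+$, $\omega^-$ and $\HH^n$ are
mutually absolutely continuous.
\end{enumerate}
\end{theorem}

One point about the statement needs care. The definition of tangent point
printed in \cite{AMT} only asks that $\Sigma$ have a tangent plane, so that
both cones in \eqref{e:cones} might lie in the same domain. For this larger
set of points, (b) and the ``if'' part of (a) follow at once from Theorem
\ref{t:main}. The ``only if'' part is false for it, as we show in Remark
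\ref{r:example}. The proof of that part in \cite{AMT} uses a cone in each
domain, so \eqref{e:cones} is the intended meaning.

We derive Theorem \ref{t:main} from the next result, which requires no
regularity. Its first assertion is the main theorem of \cite{AMTV}. We write
$t_\pm=\max(\pm t,0)$.

\begin{theorem}\label{t:general}
Let $\Omega^\pm\subset\R^{n+1}$ be disjoint domains, and suppose that
$\omega^+\ll\omega^-\ll\omega^+$ on a Borel set
$E\subset\partial\Omega^+\cap\partial\Omega^-$. Then there is an
$n$-rectifiable Borel set $F\subset E$ with $\omega^\pm(E\setminus F)=0$ on
which $\omega^+$, $\omega^-$ and $\HH^n$ are mutually absolutely continuous.
Moreover, for each $\xi\in F$ there are $a\in\R^{n+1}\setminus\{0\}$ and $h>0$
such that, in $L^1_{\loc}(\R^{n+1})$ as $r\to0$,
\begin{equation}\label{e:blowup}
\frac{u^+(\xi+rx)}{r}\to(a\cdot x)_+,\qquad
\frac{u^-(\xi+rx)}{r}\to h\,(a\cdot x)_-.
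\end{equation}
\end{theorem}

In the plane, after work of Bishop, Carleson, Garnett and Jones on curves
\cite{BCGJ}, the problem was settled in \cite{Bi1}.

\begin{theorema}[Bishop]
If the harmonic measures of two disjoint plane domains are mutually absolutely
continuous on a Borel set, then they are equivalent to length on a
$1$-rectifiable subset of full harmonic measure.
\end{theorema}

In higher dimensions the first step was taken in \cite{KPT}, where tangent
measures were combined with the monotonicity formula of Alt, Caffarelli and
Friedman \cite{ACF}.

\begin{theoremb}[Kenig, Preiss, Toro]
Let $\Omega^+$ and its exterior $\Omega^-$ be NTA domains, and suppose that
$\omega^+\ll\omega^-\ll\omega^+$ on a set $E$ with $\omega^+(E)>0$. After the
removal of a null set, $E$ has Hausdorff dimension $n$ and all tangent
measures of $\omega^\pm$ at its points are flat.
\end{theoremb}

The main difficulty left open by Theorem B is to exclude that
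$r^{-n}\omega^+(B(\xi,r))\to0$ on a part of $E$ of positive harmonic measure.
In \cite{AMT,AMTV} this is done by proving flatness and then applying a
rectifiability criterion of Girela-Sarri\'on and Tolsa \cite{GT}, together
with a $Tb$ theorem \cite{NTV}. The points of positive density are handled
through the solution of the David--Semmes problem in codimension one
\cite{NToV}. See \cite{To2} for a recent survey.

Two later works are close to ours. Lloret and Tolsa \cite{LT} show, for a
single domain, that the density ratios of harmonic measure fail to be almost
monotone at almost every point where the density vanishes. They rely on a
refinement \cite{To1} of the criterion in \cite{GT}. Allen, Kriventsov and
Neumayer \cite{AKN} use the Naber--Valtorta method to prove rectifiability and
almost everywhere uniqueness of blowups on the set where the
Alt--Caffarelli--Friedman functional has a positive limit, so that there the
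positivity is a hypothesis. To our knowledge, every previous proof of Theorem
\ref{t:main} passes through the Riesz transform.

Our argument is as follows. If $w$ is Lipschitz and subharmonic, the Rellich
identity gives a meaning to the product $\nabla w\,\Delta w$, and this product
is stable under blowups. It has the form $f\,\Delta w$, where $|f|$ is at most
the \emph{local} Lipschitz constant of $w$. Using the monotonicity formula, we
replace $u^+$ by such a function $w$ without changing its blowups at typical
points $\xi$ of a compact piece of $E$. Each blowup is the positive part of a
harmonic function $H$, and $f$ turns into a constant. A direct computation
shows that this constant is $\frac12\nabla H$ at the regular points of
$\{H=0\}$, and such points exist by Hopf's lemma. Hence $f(\xi)\neq0$. This
excludes zero density, and it also identifies the vector in \eqref{e:blowup}
as $a=2f(\xi)$. Tangent planes and rectifiability follow immediately.

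Several ingredients are borrowed. The use of the monotonicity formula to bound
densities (Lemmas \ref{l:beurling} and \ref{l:monotone}) comes from
\cite{KPT,AMT}. The harmonicity of the blowups comes from \cite{KPT}, and from
\cite{TV,AMTV} for general domains. The construction of $w$ is a
Calder\'on--Zygmund smoothing, which plays the role of the suppressed kernels
of \cite{NTV}. The field $f$ is a relative of the weak limits of truncated
singular integrals in \cite{MV}, and its stability parallels the weak
continuity used in \cite{JN}. Playing a density point against a doubling scale
is familiar from boundary unique continuation \cite{AEK}. Apart from textbook
material, we use without proof only the monotonicity formula and, for the
``only if'' part of Theorem \ref{t:main}(a), Dahlberg's theorem.

\section{Preliminaries}

Balls are open, and $B_R=B(0,R)$. The notation $A\lesssim A'$ means
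$A\leq CA'$, where $C$ depends only on $n$ and, in Section \ref{s:blowups}, on
the constant $M$ in \eqref{e:K}. We normalize $\HH^n$ to agree with surface
measure on smooth hypersurfaces.

We use the differentiation theorem for Radon measures in the following form
\cite[Chapter 2]{Mat}.

\begin{theorem}\label{t:diff}
Let $\mu,\mu'$ be Radon measures, write $\mu'=h\mu+\sigma$ with
$\sigma\perp\mu$, and let $g\in L^1_{\loc}(\mu)$. For $\mu$-a.e.\ $\xi$, as
$r\to0$,
\[
\fint_{B(\xi,r)}|g-g(\xi)|\,d\mu\to0,\qquad
|\mu'-h(\xi)\mu|(B(\xi,r))=o\bigl(\mu(B(\xi,r))\bigr).
\]
\end{theorem}

In particular, $\mu$-almost every point of a Borel set is a $\mu$-density
point of it. Taking Lebesgue measure for $\mu'$, we also see that
$\liminf_{r\to0}r^{-n-1}\mu(B(\xi,r))>0$ for $\mu$-a.e.\ $\xi$.

\begin{theorem}[{\cite[Theorem 6.9]{Mat}}]\label{t:density}
If $\mu$ is a Radon measure and
$0<\limsup_{r\to0}r^{-n}\mu(B(\xi,r))<\infty$ for all $\xi$ in a Borel set
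$F$, then $\mu|_F$ and $\HH^n|_F$ are mutually absolutely continuous.
\end{theorem}

A set is \emph{$n$-rectifiable} if countably many Lipschitz images of $\R^n$
cover $\HH^n$-almost all of it. A set $K$ has the \emph{tangent plane}
$a^\perp$ at $\xi\in K$ if $a\cdot z=0$ for every limit point $z$ of
$(\zeta-\xi)/|\zeta-\xi|$ as $\zeta\to\xi$ in $K$. The points where $K$ has a
tangent plane form an $n$-rectifiable set. Indeed, they split into countably
many pieces on each of which $|e\cdot(\zeta-\xi)|\leq\frac12|\zeta-\xi|$ for a
fixed unit vector $e$, and such a piece lies on a Lipschitz graph.

If $v$ is subharmonic near $\overline{B(\xi,r)}$, then $\Delta v$ is a
positive measure, and Jensen's formula states that
\begin{equation}\label{e:jensen}
\fint_{\partial B(\xi,r)}v\,d\HH^n
=v(\xi)+c_n\int_0^r\frac{\Delta v(B(\xi,s))}{s^n}\,ds,\qquad c_n>0.
\end{equation}
A locally uniformly bounded sequence of subharmonic functions has locally
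bounded Laplacians, as measures, and has a subsequence converging in
$L^1_{\loc}$.

\begin{theorem}[{\cite[Lemma 5.1]{ACF}, \cite[Theorem 12.3]{CS}}]\label{t:ACF}
Let $v^\pm\geq0$ be Lipschitz and subharmonic in $B(\xi,R)\subset\R^{n+1}$,
with $v^+v^-=0$ and $v^\pm(\xi)=0$. Put
\[
I(v,r)=\frac1{r^2}\int_{B(\xi,r)}\frac{|\nabla v(y)|^2}{|y-\xi|^{n-1}}\,dy .
\]
Then $I(v^+,r)\,I(v^-,r)$ is nondecreasing for $0<r<R$.
\end{theorem}

\section{The Rellich identity and subharmonic functions}

For a locally Lipschitz function $w$ and a smooth compactly supported vector
field $X$, set
\[
q(w,X)=\tfrac12|\nabla w|^2\divv X
-\sum_{i,k}\partial_iw\,\partial_kw\,\partial_iX_k,
\qquad Q(w,X)=\int q(w,X)\,dx .
\]
Where $w$ is smooth we have the Rellich identity
\begin{equation}\label{e:rellich}
q(w,X)=(X\cdot\nabla w)\,\Delta w
+\divv\Bigl(\tfrac12|\nabla w|^2X-(X\cdot\nabla w)\nabla w\Bigr).
\end{equation}

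\begin{lemma}\label{l:f}
Let $w$ be subharmonic and locally Lipschitz in an open set $V$, with
$\nabla w\in L^\infty(V)$, and let $\mu=\Delta w$. There is a vector field
$f\in L^\infty(\mu)$ such that
\begin{equation}\label{e:f}
Q(w,X)=\int f\cdot X\,d\mu\qquad\text{for all }X\in C_c^\infty(V;\R^{n+1}).
\end{equation}
For $\mu$-a.e.\ $\xi\in V$, if we put
$\ell(r)=\|\nabla w\|_{L^\infty(B(\xi,r))}$, then as $r\to0$
\begin{equation}\label{e:lebesgue}
|f(\xi)|\leq\ell(r)\qquad\text{and}\qquad
\fint_{B(\xi,r)}|f-f(\xi)|\,d\mu=o(\ell(r)).
\end{equation}
\end{lemma}

\begin{proof}
Let $w_\ve$ be the standard mollifications of $w$. By \eqref{e:rellich},
$Q(w_\ve,X)=\int(X\cdot\nabla w_\ve)\,\Delta w_\ve\,dx$. As $\ve\to0$, we have
$\nabla w_\ve\to\nabla w$ in $L^2_{\loc}$, and the nonnegative functions
$\Delta w_\ve$ converge weakly to $\mu$. Hence, if $X$ is compactly supported
in an open set $O\subset V$,
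\[
|Q(w,X)|\leq\|\nabla w\|_{L^\infty(O)}\int|X|\,d\mu .
\]
By duality there is $f$ satisfying \eqref{e:f}, and for every such $O$ we have
$|f|\leq\|\nabla w\|_{L^\infty(O)}$ $\mu$-a.e.\ in $O$.

By Theorem \ref{t:diff}, $\mu$-a.e.\ $\xi$ is a Lebesgue point of $f$ and, if
$f(\xi)=0$, also a density point of $\{f=0\}$. Since $|f|\leq\ell(r)$
$\mu$-a.e.\ in $B(\xi,r)$, at such a point $|f(\xi)|\leq\ell(r)$. If
$f(\xi)\neq0$, then $\ell(r)$ is bounded below, and the second assertion in
\eqref{e:lebesgue} is the Lebesgue point property. If $f(\xi)=0$, then
\[
\fint_{B(\xi,r)}|f|\,d\mu
\leq\ell(r)\,\frac{\mu(B(\xi,r)\cap\{f\neq0\})}{\mu(B(\xi,r))}
=o(\ell(r)).\qedhere
\]
\end{proof}

It is essential below that the error in \eqref{e:lebesgue} is small compared
with $\ell(r)$, even when $\ell(r)\to0$.

\begin{lemma}\label{l:stable}
Let $w_j$ be subharmonic and uniformly Lipschitz in a ball $B$, and suppose
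that $w_j\to W$ uniformly. Then $Q(w_j,X)\to Q(W,X)$ for all
$X\in C_c^\infty(B;\R^{n+1})$.
\end{lemma}

\begin{proof}
Let $g_j=w_j-W$ and $0\leq\varphi\in C_c^\infty(B)$. The measures
$\Delta g_j=\Delta w_j-\Delta W$ have locally bounded total variation, so
\[
\int\varphi\,|\nabla g_j|^2\,dx
=-\int g_j\,\nabla\varphi\cdot\nabla g_j\,dx
-\int\varphi\,g_j\,d(\Delta g_j)\to0 .
\]
Thus $\nabla w_j\to\nabla W$ in $L^2_{\loc}(B)$, which suffices.
\end{proof}

\begin{lemma}\label{l:hopf}
Let $H\not\equiv0$ be harmonic in $\R^{n+1}$, with $H(0)=0$. Suppose that for
some constant vector $b$,
\begin{equation}\label{e:const}
Q(H_+,X)=\int b\cdot X\,d(\Delta H_+)\qquad
\text{for all }X\in C_c^\infty(\R^{n+1};\R^{n+1}).
\end{equation}
Then $b\neq0$, and $\nabla H(z)=2b$ at some point $z$.
\end{lemma}

\begin{proof}
By the maximum principle, $H$ is positive at some point. Let $z$ be a zero of
$H$ nearest to that point. Hopf's lemma gives $\nabla H(z)\neq0$. So near $z$
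the set $S=\{H=0\}$ is a smooth hypersurface, the outer normal of $\{H>0\}$ is
$-\nabla H/|\nabla H|$, and $\Delta H_+=|\nabla H|\,\HH^n|_S$. For $X$
supported near $z$, integrating \eqref{e:rellich} over $\{H>0\}$ gives
\[
Q(H_+,X)=\frac12\int_S(X\cdot\nabla H)\,|\nabla H|\,d\HH^n .
\]
Comparing with \eqref{e:const}, we get $\nabla H=2b$ on $S$ near $z$.
\end{proof}

\section{Estimates for harmonic measure}

\subsection{Green functions}
Let $\EE$ be the fundamental solution of $-\Delta$. We regard $\omega^\pm$ as
measures on $\R^{n+1}$, ignoring any mass at infinity, and work with the
representatives
\begin{equation}\label{e:green}
u^\pm(x)=\EE(x-p^\pm)-\int\EE(x-y)\,d\omega^\pm(y).
\end{equation}
The following facts are classical \cite[Chapters 5 and 6]{AG}. The function
$u^\pm$ is nonnegative, equals the Green function in $\Omega^\pm$, and
vanishes outside $\Omega^\pm$ except on a polar set. Polar sets are null for
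harmonic measure and for $\HH^n$. Away from its pole, $u^\pm$ is locally
bounded and subharmonic, with $\Delta u^\pm=\omega^\pm$. In particular,
$u^+u^-=0$ a.e.

Fix $0<R_0<\min_\pm\dist(p^\pm,\partial\Omega^\pm)$. For
$\xi\in\partial\Omega^+\cap\partial\Omega^-$ and $0<r\leq R_0$, put
\[
\Theta^\pm(\xi,r)=\frac{\omega^\pm(B(\xi,r))}{r^n},\qquad
L(\xi,r)=\frac1r\,\sup_{B(\xi,r)}(u^++u^-).
\]
Let $r\leq R_0/2$. Testing $\Delta u^\pm=\omega^\pm$ against a cutoff function
gives
\begin{equation}\label{e:thetaL}
\Theta^\pm(\xi,r)\lesssim L(\xi,2r).
\end{equation}
Conversely, the supremum of a nonnegative subharmonic function on $B(\xi,r)$
is at most a constant times its mean on $\partial B(\xi,2r)$. So, by
\eqref{e:jensen},
\begin{equation}\label{e:Ltheta}
L(\xi,r)\lesssim\sup_{0<s\leq2r}\bigl(\Theta^+(\xi,s)+\Theta^-(\xi,s)\bigr)
\qquad\text{if }u^+(\xi)=u^-(\xi)=0 .
\end{equation}

The next estimate is essentially \cite[Theorem 3.3]{KPT}. It is our only use
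of the monotonicity formula.

\begin{lemma}\label{l:beurling}
If $\xi\in\partial\Omega^+\cap\partial\Omega^-$ and $0<4t\leq r\leq R_0$, then
\[
\Theta^+(\xi,t)\,\Theta^-(\xi,t)\lesssim L(\xi,r)^2 .
\]
\end{lemma}

\begin{proof}
Exhaust $\Omega^\pm$ by smooth, relatively compact subdomains containing
$p^\pm$, and let $v_k^\pm$ be their Green functions, extended by zero. These
satisfy the hypotheses of Theorem \ref{t:ACF} in $B(\xi,R_0)$, and they
increase a.e.\ to $u^\pm$. Take $\varphi\in C_c^\infty(B(\xi,2t))$ with
$\varphi\geq0$, $\varphi=1$ on $B(\xi,t)$ and $|\nabla\varphi|\lesssim1/t$. By
the Cauchy--Schwarz inequality,
\[
\omega^\pm(B(\xi,t))\leq\int\varphi\,d\omega^\pm
=-\lim_k\int\nabla\varphi\cdot\nabla v_k^\pm\,dx
\lesssim t^n\liminf_kI(v_k^\pm,2t)^{1/2}.
\]
For $v=v_k^\pm$ we have $\Delta(v^2)\geq2|\nabla v|^2$, so \eqref{e:jensen}
applied to $v^2$ gives
\[
I(v,r/2)\lesssim\frac1{r^2}\int_0^r\frac1{s^n}\int_{B(\xi,s)}|\nabla v|^2\,dy\,ds
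\lesssim\frac1{r^2}\fint_{\partial B(\xi,r)}v^2\,d\HH^n\leq L(\xi,r)^2 .
\]
Since $2t\leq r/2$, the lemma follows from Theorem \ref{t:ACF}.
\end{proof}

\subsection{$\Delta$-regularity and cones}
This subsection is needed only in Section \ref{s:main}.

\begin{definition}\label{d:delta}
A domain $\Omega$ is \emph{$\Delta$-regular} if there are $\beta\in(0,1)$ and
$R>0$ such that, whenever $\zeta\in\partial\Omega$ and $0<\rho<R$,
\[
\omega^x_{\Omega\cap B(\zeta,\rho)}\bigl(\Omega\cap\partial B(\zeta,\rho)\bigr)
\leq\beta\qquad\text{for all }x\in\Omega\cap\partial B(\zeta,\rho/2).
\]
\end{definition}

Suppose that $\Omega^\pm$ is $\Delta$-regular, $\zeta\in\partial\Omega^\pm$
and $\rho<\min(R,R_0)$. The maximum principle in
$\Omega^\pm\cap B(\zeta,\rho)$ bounds $u^\pm$ by
$\beta\sup_{\overline{B(\zeta,\rho)}}u^\pm$ at $\HH^n$-almost every point of
$\partial B(\zeta,\rho/2)$. Since spherical means of $u^\pm$ increase with the
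radius,
\begin{equation}\label{e:decay}
\fint_{B(\zeta,\rho/2)}u^\pm\,dx\leq\beta\sup_{\overline{B(\zeta,\rho)}}u^\pm .
\end{equation}

Dahlberg's theorem \cite{Dah} states that harmonic measure and $\HH^n$ are
mutually absolutely continuous on the boundary of a bounded Lipschitz domain.
It has the following standard consequence.

\begin{lemma}\label{l:dahlberg}
If $N$ is a Borel set with $\omega^+(N)=0$ or $\omega^-(N)=0$, then
$\HH^n(N\cap T)=0$.
\end{lemma}

\begin{proof}
Say $\omega^+(N)=0$. We can split $T$ into countably many pieces $S$ with the
following property. For some $\rho>0$, and in suitable orthonormal coordinates
$x=(x',x_{n+1})$, we have $0\in S\subset B_{\rho/4}$ and
\[
\xi+\{x:|x'|<x_{n+1}<\rho\}\subset\Omega^+\qquad\text{for all }\xi\in S.
\]
The function $g(x')=\inf_{\xi\in S}(\xi_{n+1}+|x'-\xi'|)$ is $1$-Lipschitz,
and $g(x')\leq|x'|$. Hence
\[
D=\{x:|x'|<\rho/4,\ g(x')<x_{n+1}<\rho/2\}
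\]
is a bounded Lipschitz domain. It is covered by the cones above, so
$D\subset\Omega^+$. Each $\xi\in S$ satisfies $g(\xi')\leq\xi_{n+1}$ and
$\xi\notin D$, so $S\subset\partial D$. By the maximum principle,
$N\cap\partial\Omega^+\cap\partial D$ has zero harmonic measure in $D$.
Dahlberg's theorem now gives $\HH^n(N\cap S)=0$.
\end{proof}

\section{Blowups on the set of mutual absolute continuity}\label{s:blowups}

In this section we prove Theorem \ref{t:general}. Write
$\omega^-=h\,\omega^++\sigma$ with $\sigma\perp\omega^+$. By hypothesis,
$0<h<\infty$ at $\omega^+$-a.e.\ point of $E$. By Theorem \ref{t:diff} and
inner regularity, $E$ is the union of an $\omega^+$-null set and countably
many compact sets $K$, for each of which there are $M\geq1$ and
$r_0\in(0,R_0]$ such that
\begin{equation}\label{e:K}
u^\pm(\xi)=0,\qquad
M^{-1}\leq\frac{\omega^-(B(\xi,r))}{\omega^+(B(\xi,r))}\leq M
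\qquad\text{for }\xi\in K,\ 0<r\leq r_0 .
\end{equation}
We fix one such $K$ and put $d(x)=\dist(x,K)$.

\subsection{A Lipschitz modification of the Green function}

\begin{lemma}\label{l:monotone}
If $\xi\in K$ and $0<t\leq r\leq r_0$, then $L(\xi,t)\lesssim L(\xi,r)$.
\end{lemma}

\begin{proof}
If $t>r/8$, then $L(\xi,t)\leq8L(\xi,r)$. Otherwise, by \eqref{e:Ltheta},
\eqref{e:K} and Lemma \ref{l:beurling},
\[
L(\xi,t)\lesssim\sup_{0<s\leq r/4}
\bigl(\Theta^+(\xi,s)\,\Theta^-(\xi,s)\bigr)^{1/2}\lesssim L(\xi,r).\qedhere
\]
\end{proof}

In particular, $L$ is bounded on $K\times(0,r_0]$, and therefore
\begin{equation}\label{e:linear}
u^\pm(x)\leq C_K\,d(x)\qquad\text{if }d(x)<r_0/2 .
\end{equation}

We now smooth out the part of $\omega^+$ that lies off $K$. For $y\notin K$,
let $m_y$ be normalized Lebesgue measure on the ball $B^y=B(y,d(y)/4)$, and
let $P_y=\EE(\cdot-y)-\EE*m_y$. By the mean value property, $P_y\geq0$ and
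$P_y=0$ outside $B^y$. Also $\int P_y\,dx\lesssim d(y)^2$. Define
\[
w=u^++\int_{K^c}P_y\,d\omega^+(y),\qquad
\mu=\omega^+|_K+\int_{K^c}m_y\,d\omega^+(y).
\]
By \eqref{e:green}, $w=\EE(\cdot-p^+)-\EE*\mu$. So, away from $p^+$, the
function $w$ is nonnegative and subharmonic, with $\Delta w=\mu$. The balls
$B^y$ do not meet $K$, and hence
\[
w|_K=0,\qquad \mu|_K=\omega^+|_K .
\]

\begin{lemma}\label{l:lip}
Let $\xi\in K$ and $0<r\leq r_0/6$. Then $w$ is Lipschitz in $B(\xi,r)$, and
\begin{align}
\|\nabla w\|_{L^\infty(B(\xi,r))}&\lesssim L(\xi,6r),\label{e:lip}\\
\|w-u^+\|_{L^1(B(\xi,r))}&\lesssim r^2\,\omega^+(B(\xi,2r)\setminus K).
\label{e:close}
\end{align}
\end{lemma}

\begin{proof}
If $B^y$ meets $B(\xi,r)$, then $d(y)\leq|y-\xi|<4r/3$. This gives
\eqref{e:close}.

Let $x\in B(\xi,r)\setminus K$, $\rho=d(x)$ and $B=B(x,\rho/2)$, and choose
$\zeta\in K$ with $|x-\zeta|=\rho$. If $B^y$ meets $B$, then
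$2\rho/5<d(y)<2\rho$ and $y\in B(x,\rho)\subset B(\zeta,2\rho)$. So $\mu$ has
a bounded density in $B$, and by \eqref{e:thetaL},
\[
\fint_Bw\,dx+\rho^2\|\Delta w\|_{L^\infty(B)}
\lesssim\sup_Bu^++\rho^{1-n}\omega^+(B(\zeta,2\rho))
\lesssim\rho\,L(\zeta,4\rho).
\]
By the interior estimate for Poisson's equation, $w\in C^1(B)$, and the left
side controls $w(x)+\rho|\nabla w(x)|$. Since $\rho<r$ and
$B(\zeta,4r)\subset B(\xi,6r)$, Lemma \ref{l:monotone} yields
\[
\frac{w(x)}{d(x)}+|\nabla w(x)|\lesssim L(\zeta,4\rho)
\lesssim L(\zeta,4r)\lesssim L(\xi,6r).
\]
To estimate $|w(x)-w(x')|$ for $x,x'\in B(\xi,r)$, we use the bound on
$\nabla w$ if the segment $[x,x']$ misses $K$. If it meets $K$, we use the
bound on $w/d$ and the fact that $w|_K=0$. This proves \eqref{e:lip}.
\end{proof}

\subsection{Blowups}
Lemma \ref{l:f} applies to $w$ in $V=\{d<r_0/6\}$. Let $f$ be the resulting
vector field. Since $\mu|_K=\omega^+|_K$, Theorem \ref{t:diff},
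\eqref{e:lebesgue} and \eqref{e:lip} show that $\omega^+$-a.e.\ $\xi\in K$ has
the following properties as $r\to0$:
\begin{enumerate}
\item[(i)] $|\omega^--h(\xi)\omega^+|(B(\xi,r))=o(\omega^+(B(\xi,r)))$, and
$0<h(\xi)<\infty$;
\item[(ii)] $\omega^+(B(\xi,r)\setminus K)=o(\omega^+(B(\xi,r)))$;
\item[(iii)] $\liminf r^{-n-1}\omega^+(B(\xi,r))>0$;
\item[(iv)] $|f(\xi)|\lesssim L(\xi,6r)$ and
$\fint_{B(\xi,r)}|f-f(\xi)|\,d\mu=o(L(\xi,6r))$.
\end{enumerate}
Fix such a point and translate it to the origin. Write $h=h(0)$ and
$L(r)=L(0,r)$. Note that $L(r)>0$ by (iii) and \eqref{e:thetaL}.

\begin{lemma}\label{l:blowup}
Let $r_j\to0$ be a sequence such that
\begin{equation}\label{e:doubling}
\limsup_{j\to\infty}\frac{L(Rr_j)}{L(r_j)}<\infty\qquad\text{for every }R\geq1,
\end{equation}
and put $u_j^\pm(x)=u^\pm(r_jx)/(r_jL(r_j))$. Then there are a harmonic
function $H$ in $\R^{n+1}$ with $H(0)=0$ and a vector $b\neq0$ such that,
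along a subsequence,
\[
u_j^+\to H_+\ \text{ and }\ u_j^-\to hH_-\ \text{ in }L^1_{\loc},\qquad
\frac{f(0)}{L(r_j)}\to b .
\]
Moreover, $\nabla H(z)=2b$ at some point $z$.
\end{lemma}

\begin{proof}
Put $w_j(x)=w(r_jx)/(r_jL(r_j))$ and $f_j(x)=f(r_jx)/L(r_j)$. Let
$\omega_j^\pm=\Delta u_j^\pm$ and $\mu_j=\Delta w_j$. Thus
$\omega_j^\pm(A)=\omega^\pm(r_jA)/(r_j^nL(r_j))$, and similarly for $\mu_j$.

By \eqref{e:doubling} and \eqref{e:lip}, on any fixed ball and for large $j$,
the functions $u_j^\pm$ are uniformly bounded and the functions $w_j$ are
uniformly Lipschitz, with $w_j(0)=0$. So the masses of $\omega_j^\pm$ and
$\mu_j$ on that ball are bounded as well. By (iv), the vectors $f_j(0)$ are
bounded. Passing to a subsequence, we may assume that $w_j\to W^+$ locally
uniformly, that $u_j^-\to W^-$ in $L^1_{\loc}$, and that $f_j(0)\to b$. By
\eqref{e:close} and (ii), $u_j^+\to W^+$ in $L^1_{\loc}$.

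By (i), $|\omega_j^--h\,\omega_j^+|(B_R)\to0$ for each $R$. Hence
$W^+-h^{-1}W^-$ agrees a.e.\ with a harmonic function $H$. Since $W^\pm\geq0$
and $W^+W^-=0$ a.e., we have $W^+=H_+$ and $W^-=hH_-$. Lemma \ref{l:monotone}
gives $u_j^\pm(x)\lesssim|x|$ in $B_1$, so $H(0)=0$. Also
$\sup_{B_1}(u_j^++u_j^-)=1$, so $\int_{B_2}(u_j^++u_j^-)\,dx\gtrsim1$ by
subharmonicity. Thus $H\not\equiv0$.

Let $X$ be a smooth vector field compactly supported in $B_R$. For large $j$,
rescaling \eqref{e:f} gives
\[
Q(w_j,X)=\int f_j\cdot X\,d\mu_j .
\]
By (iv) and \eqref{e:doubling},
\[
\int_{B_R}|f_j-f_j(0)|\,d\mu_j
=\mu_j(B_R)\,\frac{o(L(6Rr_j))}{L(r_j)}\to0 .
\]
Since $\mu_j\to\Delta H_+$ weakly, Lemma \ref{l:stable} now shows that
\eqref{e:const} holds. Lemma \ref{l:hopf} finishes the proof.
\end{proof}

\subsection{The proof of Theorem \ref{t:general}}
We first find one sequence satisfying \eqref{e:doubling}. By (iii) and
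\eqref{e:thetaL}, $L(r)/r^2\to\infty$ as $r\to0$. For large $j$, choose
$r_j\in[1/j,r_0]$ with
\[
\frac{L(r_j)}{r_j^2}\geq\frac12\,\sup_{1/j\leq r\leq r_0}\frac{L(r)}{r^2}.
\]
Then $r_j\to0$, because $L$ is bounded, and $L(Rr_j)\leq2R^2L(r_j)$ whenever
$1\leq R\leq r_0/r_j$. So Lemma \ref{l:blowup} applies. Since $b\neq0$, we
conclude that
\[
f(0)\neq0 .
\]

By (iv) and Lemma \ref{l:monotone}, $L(r)$ now lies between two positive
constants for $0<r\leq r_0$. Therefore \emph{every} sequence $r_j\to0$
satisfies \eqref{e:doubling}, with a bound independent of $R$. The function
$H$ given by Lemma \ref{l:blowup} then grows at most linearly, so it is
linear, and thus $H(x)=2b\cdot x$. Along a further subsequence,
$L(r_j)\to\lambda\in(0,\infty)$, and $\lambda b=f(0)$. Hence
\eqref{e:blowup} holds along this subsequence with $a=2f(0)$. The limit does
not depend on the sequence, so \eqref{e:blowup} is proved.

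Taking Laplacians in \eqref{e:blowup}, we find that the measures
$A\mapsto r^{-n}\omega^\pm(rA)$ converge weakly to positive multiples of
$\HH^n|_{a^\perp}$. In particular,
\begin{equation}\label{e:posdens}
0<\lim_{r\to0}\Theta^\pm(0,r)<\infty .
\end{equation}
Next, suppose that $\zeta_j\in K\setminus\{0\}$, $r_j=|\zeta_j|\to0$ and
$\zeta_j/r_j\to z$. By \eqref{e:linear},
$u^\pm(r_jx)/r_j\leq C_K|x-\zeta_j/r_j|$ on any fixed ball, for large $j$. In
the limit, $|a\cdot x|\leq C|x-z|$ for all $x$, and so $a\cdot z=0$. Thus $K$
has the tangent plane $a^\perp$ at the origin.

For each of the countably many sets $K$, take a Borel subset of full
$\omega^+$-measure on which (i)--(iv) hold, and let $F$ be the union of these
subsets. Then $\omega^+(E\setminus F)=0$, and hence also
$\omega^-(E\setminus F)=0$. Each subset consists of points where the
corresponding $K$ has a tangent plane, so $F$ is $n$-rectifiable. Finally,
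\eqref{e:posdens} and Theorem \ref{t:density} show that $\omega^\pm|_F$ and
$\HH^n|_F$ are mutually absolutely continuous.\qed

\section{The proof of Theorem \ref{t:main}}\label{s:main}

We begin with (b). Let $F$ be given by Theorem \ref{t:general}. We only have
to show that $F\subset T$. Take a point of $F$, which we assume to be the
origin, and let $a$ be as in \eqref{e:blowup}.

We claim that $\Sigma$ has the tangent plane $a^\perp$ at $0$. Let
$\zeta_j\in\Sigma\setminus\{0\}$, with $r_j=|\zeta_j|\to0$ and
$z_j=\zeta_j/r_j\to z$. Suppose that $a\cdot z>0$, and put
$u_j(x)=u^+(r_jx)/r_j$. For fixed $\rho>0$ and large $j$, \eqref{e:decay} and
the subharmonicity of $u_j$ give
\[
\fint_{B(z_j,\rho/2)}u_j\,dx
\leq\beta\sup_{|y-z_j|\leq\rho}\ \fint_{B(y,\rho)}u_j\,dx .
\]
Letting $j\to\infty$ and using \eqref{e:blowup}, we obtain
$a\cdot z\leq\beta\,(a\cdot z+2|a|\rho)$. This is false for small $\rho$,
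because $\beta<1$. The same argument with $u^-$ excludes $a\cdot z<0$, and the
claim follows.

Let $\nu=a/|a|$ and $\ve\in(0,1)$. By the claim, for small $r$ the two
truncated cones in \eqref{e:cones} do not meet $\Sigma$. They are connected,
so each lies in $\Omega^+$ or in $\Omega^-$. By \eqref{e:blowup}, $u^\pm$ is
positive on a subset of positive volume of the cone with sign $\pm$. That cone
therefore lies in $\Omega^\pm$. Hence $0\in T$, and (b) is proved.

We turn to (a). If $\omega^+\perp\omega^-$ on $E$, then $E$ is the union of an
$\omega^+$-null Borel set and an $\omega^-$-null Borel set. So
$\HH^n(E\cap T)=0$ by Lemma \ref{l:dahlberg}. If instead the two measures are
not mutually singular on $E$, then by the Lebesgue decomposition they are
mutually absolutely continuous on a Borel set $E'\subset E$ with
$\omega^+(E')>0$. Part (b) provides $F\subset E'\cap T$ with $\omega^+(F)>0$
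and $\omega^+|_F\ll\HH^n$. Thus $\HH^n(E\cap T)\geq\HH^n(F)>0$.\qed

\begin{remark}\label{r:example}
In (a), $T$ cannot be replaced by the set $T_0$ of all points where $\Sigma$
has a tangent plane. Let $B'\subset\R^n$ be a ball, and let $C\subset B'$ be a
product of $n$ Cantor sets of positive length. Since $n\geq2$, the open set
$U=B'\setminus C$ is connected, and it is dense in $B'$. Put
$\psi(x')=\dist(x',\R^n\setminus U)^2$ and
\[
\Omega^-=\{x:|x_{n+1}|<\psi(x')\},\qquad
\Omega^+=\R^{n+1}\setminus\overline{\Omega^-}.
\]
These are domains, and each is the exterior of the other. Their common
boundary is the union of the Lipschitz graphs of $\psi$ and $-\psi$ over
$\overline{B'}$. So both satisfy the capacity density condition, and are
$\Delta$-regular by \cite{Anc}. At each point $\xi$ of $E=C\times\{0\}$ we
have $\psi(x')\leq|x'-\xi'|^2$. Hence $\xi\in T_0$, while $\Omega^-$ contains
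no cone with vertex $\xi$. Thus $E\cap T=\varnothing$, and
$\omega^+\perp\omega^-$ on $E$ by Theorem \ref{t:main}, although
$\HH^n(E\cap T_0)>0$.
\end{remark}

\end{document}
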